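\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Osp}{\Omega^{\rm spin}}
\newcommand{\av}{\Phi^{\rm av}}

\title{The $E_8$ phase of M-theory and the twisted K-theory theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconescu, Moore and Witten matched the flux sum of M-theory on circle bundles with the K-theory theta function of Type IIA string theory when the Neveu--Schwarz field vanishes. We extend this match to every $B$-field on every closed spin ten-manifold, including all circle bundles and all torsion. We express the $E_8$ phase, for bundles that are not pulled back from the base, through the mod 2 index of twisted K-theory. We then show that averaging over flat fields imposes exactly the quantization law of twisted K-theory, which is stronger than the condition given by $Sq^3+H$. The resulting sum is the twisted theta function at zero Romans mass, times a nonzero factor whose dependence on $B$ is the one-loop term. The main step is a spin bordism computation that removes the twist.
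\end{abstract}

\section{Introduction and setup}

The Ramond--Ramond (RR) fields of Type II string theory are quantized in K-theory \cite{MW,FH}. A Neveu--Schwarz (NS) field $B$ with characteristic class $h\in H^3(X;\Z)$ replaces K-theory by its twisted version \cite{FW,BoM}. Because the RR field is self-dual, its flux sum is a theta function. The characteristics of that function are fixed by a sign $\Omega(x)$, defined by a mod 2 index \cite{WiD}.

The $C$-field of M-theory is instead classified by an $E_8$ bundle, and is weighted by a phase built from eta invariants \cite{WiF}. Diaconescu, Moore and Witten \cite{DMW1,DMW2} showed that the two flux sums agree when $B=0$. In \cite[\S11]{DMW1} they posed the problem of extending this to $h\ne0$, and reported an extension to $X\times S^1$ with $2h=0$. Moore and Saulina \cite{MoS} included flat, topologically trivial $B$-fields. Mathai and Sati \cite{MaS} constructed the twisted K-theory torus and its theta function, assuming that $\Omega$ is trivial on torsion, and wrote the M-theory phase in terms of an eta form. They left open the evaluation of that phase, the lift of the M-theory fields to integral twisted K-theory, and the roles of the torsion assumption and of $Sq^3+H$.

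There has been progress on each side since then. Diaconescu, Freed and Moore \cite[\S9]{DFM} obtained $Sq^3+H$ from the Gauss law for torsion $h$. Bergman and Varadarajan \cite{BV} described the reduction of the $E_8$ bundle, and Sati \cite{Sa} compared the eta form with the one-loop term. Belov and Moore \cite{BeM} constructed the RR partition function and action for general $h$, and named the comparison with M-theory as a future problem. Recently Golub, Sati and Schreiber \cite{GSS1,GSS2} related twisted K-theory to a different quantization of the $C$-field, by cohomotopy. Their results concern charges, and \cite{GSS2} lists the comparison of partition functions as open. To our knowledge the two flux sums have not been matched for general $h$.

We carry out this comparison with no restriction on $h$. Throughout, $X$ is a closed connected Riemannian spin ten-manifold, and $B$ is a gerbe connection with class $h$ and curvature $H$. M-theory lives on a circle bundle $Y$ with connection $A$, carrying an $E_8$ bundle:
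\[
\begin{matrix}
E_8&\to&P\\ &&\downarrow\\ S^1&\to&Y\\ &&\ \ \downarrow\pi\\ &&X
\end{matrix}
\qquad\qquad G=G_4+H\wedge A,\qquad G_2=dA .
\]
Factors of $2\pi$ are absorbed in the forms, and wedge signs are often omitted. There are three results.

\emph{The phase (Theorem \ref{A}).} The M-theory configurations $c$ with NS field $B$ form a group, and a twisted differential K-class $x$ of rank zero determines one of them, $c_x$. If $c$ has field strengths $G_2,G_4$ and $R=\sqrt{\hat A}\,\ch_H(x)$, the M-theory phase $\Phi$ obeys
\begin{equation}\label{main}
\frac{\Phi(c+c_x)}{\Phi(c)}=\Omega(x)\,\exp 2\pi i\int_X\Big[(G_4+\tfrac12R_4)R_6-(G_2+\tfrac12R_2)R_8\Big].
\end{equation}

\emph{The lifting problem (Theorem \ref{B}).} The phase is a quadratic function of $c$. A configuration lifts to twisted K-theory if and only if the associated bilinear form pairs it trivially with all flat configurations.

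\emph{The flux sums (Theorem \ref{C}).} If $\Omega$ is nontrivial on torsion, the M-theory sum vanishes. Otherwise $\Theta_M=\cN\,\Theta_{IIA}$ with $\cN\ne0$, and we determine $|\cN|$ and the variation of $\cN$ with $B$. Here $\Theta_{IIA}$ is restricted to zero Romans mass, which is no restriction unless $h$ is torsion.

As in \cite{DMW1}, we compare flux sums and not one-loop determinants. Section \ref{sM} recalls what we need about the M-theory phase. Section \ref{sR} reduces the fields to ten dimensions. Section \ref{sK} proves the first two results and section \ref{sIIA} the third. Section \ref{sD} discusses what remains open.

\section{The M-theory partition function}\label{sM}

This section collects results of \cite{WiF,DMW1,DMW2} and fixes conventions.

\subsection{The phase}

Put $\lambda=p_1/2$ and $I_8=(p_2-\lambda^2)/48$. Then $\hat A=1-\lambda/12+\hat A_8+\cdots$ with $\hat A_8=(7\lambda^2-p_2)/1440$. A $C$-field on a closed spin eleven-manifold $Y$ is a differential cohomology class $\check C\in\check H^4(Y)$. If $a$ is its curvature, the field strength is $G=a-\lambda/2$. The adjoint bundle $V(a)$ of the corresponding $E_8$ bundle has $\ch V(a)=248+60a+6a^2+a^3/3+\cdots$.

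The phase is $\Omega_M=\exp2\pi i\big(\frac12\bar\eta(D_{V(a)})+\frac14\bar\eta(D_{RS})\big)$. By the Atiyah--Patodi--Singer theorem its dependence on $\check C$ is
\begin{equation}\label{cubic}
\varphi(\check C):=\frac{\Omega_M(\check C)}{\Omega_M(0)}=\exp2\pi i\int_Z I_{12}(a),\qquad I_{12}(a)=\frac{a^3}{6}-\frac{\lambda a^2}{4}+30\hat A_8\,a .
\end{equation}
Here $Z$ is a spin manifold with boundary $Y$ over which $\check C$ extends. Such a $Z$ exists \cite{St}, and the result does not depend on it \cite{WiF}. The derivative of the cubic is $I_{12}'(a)=\frac12G^2-I_8$. Attaching a cylinder to $Z$ shows that for a 3-form $\gamma$,
\begin{equation}\label{var}
\varphi(\check C+\gamma)=\varphi(\check C)\,\exp2\pi i\int_0^1dt\int_Y\gamma\,I_{12}'(a+t\,d\gamma).
\end{equation}

\subsection{Bundles pulled back from the base}

Let $Y\to X$ be a circle bundle with Euler form $e=dA$. We pull back the spin structure from $X$ and orient circle bundles so that $\int_Y\omega\wedge A=\int_X\omega$. We work in the adiabatic limit, where the Pontrjagin forms of $Y$ are pulled back from $X$.

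For a real bundle $E$ on $X$, let $q(E)$ be the mod 2 index of the chiral Dirac operator. The invariant $\bar\eta(D_{\pi^*E})$ is computed in \cite{DMW1} by Fourier expansion along the fibre; see also \cite{Zh}. The constant mode contributes $q(E)$ modulo 2. The other modes contribute
\begin{equation}\label{KK}
\int_X\hat A\,\ch(E)\Big(-\frac{e}{12}+\frac{e^3}{720}-\frac{e^5}{30240}\Big).
\end{equation}
With $f(a)=q(V(a))$ this gives, for $\check a\in\check H^4(X)$,\footnote{The sign of \eqref{KK} in our conventions can be checked on $X=\mathbb{CP}^5$, $Y=S^{11}$, $a=e^2$, where $\lambda=3e^2$ and $30\hat A_8=e^4$. Equation \eqref{var} with $\gamma=Ae$ gives the exponent $\frac16-\frac34+1=\frac5{12}$. The integral in \eqref{pull} is $-\frac14+\frac58+\frac1{24}=\frac5{12}$. The opposite sign would disagree for either value of $f(a)$.}
\begin{equation}\label{pull}
\varphi(\pi^*\check a)=(-1)^{f(a)}\exp2\pi i\int_X\Big(-\frac{ea^2}{4}+\frac{5e\lambda a}{24}+\frac{e^3a}{24}\Big).
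\end{equation}

The operator $D_{RS}$ is the Dirac operator coupled to $\pi^*TX-2$. Its constant mode belongs to the fermion determinant of Type IIA, and we leave it out. The rest of $\Omega_M(0)$ follows from \eqref{KK} and
\[
\hat A\,\big(124+\tfrac14\ch(TX-2)\big)=126-10\lambda+186\hat A_8-\tfrac14\lambda^2 .
\]
So the phase that enters the flux sum, for any $\check C$ on $Y$, is
\begin{equation}\label{Phi}
\Phi=\varphi(\check C)\,\exp2\pi i\int_X\Big(-\frac{e^5}{240}-\frac{e^3\lambda}{72}+\frac{e\lambda^2}{48}-\frac{31}{2}e\hat A_8\Big).
\end{equation}

We also use two identities modulo 2 from \cite[(5.4)--(5.7)]{DMW2}:
\begin{align}
f(a+a')&=f(a)+f(a')+\int_Xa\,Sq^2a',\label{f1}\\
f(-c_2(x))&=q(x\otimes\bar x)+\int_X(\ch_2x-\lambda)\ch_3x .\label{f2}
\end{align}
In \eqref{f2}, $x\in K^0(X)$ has rank zero and $c_1(x)=0$, and the integral is an integer.

\section{Dimensional reduction from $Y$ to $X$}\label{sR}

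\subsection{Truncations of twisted K-theory}

Twisted K-theory is represented by a bundle of spectra with fibre $KU$ over $\cB=K(\Z,3)$. For an interval $I$, let $K_I^\bullet(X,h)$ be the fibrewise Postnikov truncation that keeps the groups $\pi_nKU$ with $n\in I$. Let $\check K_I(X,B)$ be its differential refinement in degree zero \cite{HS,BN,GS}. A cocycle consists of a topological cocycle, a curvature $F=(F_n)_{n\in I}$ of even forms, and a real homotopy from $F$ to the character $\sqrt{\hat A}\,\ch_H$ of the cocycle. Put $d_H=d-H\wedge$. We use three standard properties.

\medskip\noindent\textbf{(P1)} The curvature satisfies $dF_n=HF_{n-2}$, where $F_{n-2}=0$ if $n-2\notin I$. A topological class has a refinement with any prescribed curvature in its de Rham class, and a refinement given on a boundary extends to the interior. Two refinements differ by the class of an odd form $\alpha$, whose curvature is the truncation of $d_H\alpha$. The classes with zero curvature, called flat, form the compact Lie group $K_I^{-1}(X,h;\R/\Z)$.

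\medskip\noindent\textbf{(P2)} The connecting map of the Postnikov tower assigns to $z\in\check K_{[2,n]}(X,B)$ a natural class $\check k_{n+3}(z)\in\check H^{n+3}(X)$ with curvature $HF_n$. Its characteristic class $k_{n+3}(z)$ is the obstruction to lifting $z$ to $\check K_{[2,n+2]}$. If $z$ has a lift, then $\check k_{n+3}(z)$ is the class of the form $F_{n+2}$ of that lift. On classes coming from $H^n(X;\Z)$, $k_{n+3}$ is the differential $d_3=Sq^3\pm h\cup$ of the Atiyah--Hirzebruch spectral sequence \cite{AS}.

\medskip\noindent\textbf{(P3)} Let $U$, $U_+$ and $U_-$ be the de Rham versions of $K^0$, $K^0_{\le4}$ and $K^0_{\ge6}$. Put
\begin{equation}
\omega(v,w)=\int_X\sum_k(-1)^kv_{2k}\,w_{10-2k}.
\end{equation}
On K-classes $\omega(x,y)=\ind(\bar x\otimes y)$. This form is unimodular on the image $\Gamma$ of $K^0(X,h)$ in $U$. It also makes the images of $K^0_{\le4}(X,h)$ in $U_+$ and of $K^0_{\ge6}(X,h)$ in $U_-$ into dual lattices.

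\medskip
The last statement is Poincar\'e duality, in the following form. The spectrum $KU$ is its own Anderson dual as a $KU$-module \cite{FMS,HeS}. Hence the fibrewise dual of the truncation to degrees $\ge6$ with twist $-h$ is the truncation to degrees $\le-6$ with twist $h$. By periodicity, the tenth cohomology of the latter is $K^0_{\le4}(X,h)$. The truncations are modules over connective K-theory and $X$ is spin, so the tenth homology of the former is $K^0_{\ge6}(X,-h)$. The universal coefficient theorem and complex conjugation now give the claim.

Let $\cE_n\to\cB$ be the classifying space of $K^0_{[2,n]}$. It has a zero section. Its real model has generators $H,F_2,\dots,F_n$ with $dF_{k+2}=HF_k$, and each generator takes the value one on a generator of the corresponding homotopy group. We write $\cE=\cE_4$ and $\cM=\cE_\infty$. The fibre of $\cE$ is $Q\simeq K(\Z,2)\times K(\Z,4)$. The space $\cM$ has fibre $BU$ and classifies twisted K-classes of rank zero.

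\subsection{Reduction of the $C$-field}

Let $\cY\to\cE$ be the circle bundle with Euler class $F_2$. Its only homotopy groups are $\pi_3=\pi_4=\Z$. Since $H^5(\cB;\Z)=0$, we have $\cY\simeq K(\Z,3)\times K(\Z,4)$, so $H^4(\cY;\Z)=\Z$. In the real model, with $dA=F_2$, the generator is the closed element
\begin{equation}\label{a}
a=F_4+H\wedge A .
\end{equation}
Circle bundles with an integral 4-class on the total space are classified by $LK(\Z,4)/\!/S^1$. In our range of dimensions this is the space $B(S^1\ltimes LE_8)$ of \cite{BV}. The pair $(\cY,a)$ defines a map $\cE\to LK(\Z,4)/\!/S^1$. It is an isomorphism on $\pi_2$ and $\pi_4$ by construction, and on $\pi_3$ because $\pi_*a=h$. It is therefore an equivalence.

Moreover, every invariant closed 4-form on $Y$ with fibre integral $H$ has the form \eqref{a}. The M-theory configurations with invariant field strength and NS field $B$ are thus described by the group
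\begin{equation}
\cC=\check K_{[2,4]}(X,B).
\end{equation}
An element $c$ determines $(Y,A)$, and the differential refinement of the universal class $a$ gives $\check C\in\check H^4(Y)$ with curvature \eqref{a}. This refinement is unique up to $H^3(\cY;\R/\Z)$, that is, up to adding a constant multiple of $H$ to $\check C$. By \eqref{var} and $H\wedge H=0$, such a change does not affect the phase. So \eqref{Phi} defines a function $\Phi(c)$.

From now on $G$ denotes the ten-dimensional field strength of $c$:
\[
G=G_2+G_4,\qquad G_2=F_2(c),\qquad G_4=F_4(c)-\lambda/2 .
\]
For $x\in\check K(X,B)$ of rank zero, $c_x\in\cC$ is the truncation of $x$. If $x$ has curvature $R$, then $c+c_x$ has field strength $G+R_2+R_4$.

\subsection{Reduction of the phase}

We need the phase in two situations. First suppose that $X=\partial W$, and that the spin structure, $B$ and $c$ extend over $W$. Here $X$ may be disconnected. In \eqref{cubic} take $Z$ to be the circle bundle over $W$. The second factor of \eqref{Phi} is trivial by Stokes' theorem, and $I_{12}(F_4+HA)=I_{12}(F_4)+I_{12}'(F_4)HA$. Hence
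\begin{equation}\label{bdry}
\Phi(c)=\exp2\pi i\int_WH\big(\tfrac12G_4^2-I_8\big).
\end{equation}

Next suppose that $B=0$. Then $c$ is a pair of differential classes $(\check e,\check a)$ on $X$, refining $c_1$ and $-c_2$, and $F_4=a+e^2/2$. The group law is
\[
(e,a)+(e',a')=(e+e',\,a+a'-ee').
\]
We have $\check C=\pi^*\check a+\frac12Ae$, because both sides are natural, their curvatures agree, and $H^3(K(\Z,4);\R/\Z)=0$. By \eqref{var}, the term $\frac12Ae$ adds to the exponent
\[
\int_X\Big(\frac{ea^2}4-\frac{e\lambda a}4+15e\hat A_8+\frac{e^3a}8-\frac{e^3\lambda}{16}+\frac{e^5}{48}\Big).
\]
Combining this with \eqref{pull} and \eqref{Phi} gives the untwisted phase of \cite{DMW1}, $\Phi=\exp2\pi i\Psi$, with
\begin{equation}\label{Psi}
\Psi(e,a)=\frac{f(a)}2+\int_X\Big(\frac{e^5}{60}+\frac{e^3a}6-\frac{11e^3\lambda}{144}-\frac{ea\lambda}{24}+\frac{e\lambda^2}{48}-\frac{e\hat A_8}2\Big).
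\end{equation}

\section{Relating M-theory to twisted K-theory}\label{sK}

For $x\in K^0(X,h)$ the class $x\otimes\bar x$ is untwisted and has a natural lift to $KO(X)$. Following \cite{WiD,MaS}, put $j(x)=q(x\otimes\bar x)$ and $\Omega(x)=(-1)^{j(x)}$. This is a spin bordism invariant, and
\begin{equation}\label{quad}
\Omega(x+y)=\Omega(x)\Omega(y)(-1)^{\omega(x,y)}.
\end{equation}
Let $\Delta(c,x)$ be the left side of \eqref{main} divided by the right side. Our first goal is to show that $\Delta=1$. We use spin bordism, as was done in \cite{DMW1} for the identity \eqref{f1}.

\subsection{Bordism invariance}

The Bianchi identities give
\[
d\big[(G_4+\tfrac12R_4)R_6-(G_2+\tfrac12R_2)R_8\big]=H\,(G_4+\tfrac12R_4)R_4=\tfrac12H\big[(G_4+R_4)^2-G_4^2\big].
\]
Comparing with \eqref{bdry}, we see that $\Delta=1$ whenever all the data bound. Also $\Delta$ is multiplicative under disjoint union. By (P1) the differential data extend over any topological bordism, so $\Delta$ is a character
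\begin{equation}
\Delta:\Osp_{10}(\cE\times_\cB\cM)\longrightarrow U(1).
\end{equation}
It is trivial when $x=0$. Expanding the right side of \eqref{main} and using \eqref{quad} also gives
\begin{equation}\label{cocycle}
\Delta(c,x+y)=\Delta(c,x)\,\Delta(c+c_x,y).
\end{equation}

\subsection{The untwisted case}\label{untw}

Let $B=0$ and $c=(e,a)$, and let $L_e$ be the line bundle with class $e$. We do not assume that $c$ lifts to K-theory. Write $x_k=\ch_kx$. Then $R_2=x_1$, $R_4=x_2$, $R_6=x_3-\lambda x_1/24$ and $R_8=x_4-\lambda x_2/24$. We make three computations.

\emph{(i) Suppose $c_1(x)=0$.} Then $Sq^2c_2(x)=c_3(x)$ mod 2 and $x_3=c_3(x)/2$. By \eqref{f1}, \eqref{f2} and \eqref{Psi},
\[
\Psi(c+c_x)-\Psi(c)\equiv\frac{j(x)}2+\int_X\Big[\Big(a+\frac{x_2-\lambda}2\Big)x_3+\frac{e^3x_2}6-\frac{e\lambda x_2}{24}\Big]\pmod 1 .
\]
Subtracting the exponent on the right of \eqref{main} leaves
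\[
\int_X\Big(ex_4-\frac{e^2x_3}2+\frac{e^3x_2}6-\frac{e\lambda x_2}{12}\Big)=\ind\big(x\otimes(1-\bar L_e)\big)\in\Z .
\]
So $\Delta(c,x)=1$.

\emph{(ii) Suppose $c=0$ and $x=L_v-1$.} Then $c_x=(v,0)$ and $j(x)=q(L_v+\bar L_v)=\ind L_v$ mod 2. The integral in \eqref{main} is $\int_X(v^5/48-\lambda v^3/12+\lambda^2v/48)$. It exceeds $\Psi(v,0)$ by
\[
\int_X\Big(\frac{v^5}{240}-\frac{\lambda v^3}{144}+\frac{v\hat A_8}2\Big)=\frac12\ind L_v .
\]
So $\Delta(0,L_v-1)=1$.

\emph{(iii) Suppose $x=L_v-1$ and $c$ is arbitrary.} Then $c+c_x=(e+v,a-ev)$. By \eqref{f1}, the part of $\Psi(c+c_x)-\Psi(c)$ that depends on $a$ is
\[
\int_Xa\Big[\frac{e^2v+ev^2}2+\frac{(e+v)^3-e^3}6-\frac{v\lambda}{24}\Big]\equiv\int_XaR_6\pmod 1 .
\]
This is also the dependence on $a$ of the exponent in \eqref{main}. So $\Delta((e,a),L_v-1)$ is independent of $a$.

Every class of rank zero is the sum of some $L_v-1$ and a class with $c_1=0$. By (i), (ii) and \eqref{cocycle}, $\Delta(0,x)=1$ for all $x$. Then \eqref{cocycle} gives $\Delta(c_x,y)=1$ for all $x$ and $y$. Since $(e,0)=c_{L_e-1}$, (iii) gives $\Delta(c,L_v-1)=1$ for all $c$. Applying (i) once more, $\Delta=1$ whenever $B=0$.

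\subsection{Removing the twist}

\begin{lemma}\label{gen}
The group $\Osp_{10}(\cE\times_\cB\cM)$ is generated by the classes with $x=0$ and the classes with $h=0$.
\end{lemma}

\begin{proof}
The subspace $x=0$ is a copy of $\cE$ and is a fibrewise retract. The complementary summand is computed by the spectral sequence
\[
E^2_{p,q}=H_p(\cB;A_q)\ \Longrightarrow\ \Osp_{p+q}(\cE\times_\cB\cM,\cE),\qquad A_q=\Osp_q(Q\times BU,\,Q).
\]
The column $p=0$ is the image of the fibre, where $h=0$. So we must show that $E^\infty_{p,10-p}=0$ for $p>0$.

We first claim that
\begin{equation}\label{Aq}
A_0=A_1=A_3=A_5=A_7=0,\qquad A_2=\Z,\qquad A_4\text{ is torsion free}.
\end{equation}
The truncation $BU\to Q$ is 6-connected, and the reduced homology of $BU$ starts in degree 2. So for $q\le7$ we may replace $Q$ by $BU$. The homology of $(BU\times BU,BU)$ is free and lies in even degrees. In its Atiyah--Hirzebruch spectral sequence for spin bordism, the differentials $d_2$ out of rows 0 and 1 are dual to $Sq^2$, composed in row 0 with reduction mod 2 \cite{Te}. Hence row 1 of the $E^3$ page is dual to the $Sq^2$-cohomology of $H^*(BU;\Z/2)\otimes\tilde H^*(BU;\Z/2)$. On the second factor $Sq^2$ acts by
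\[
c_1\mapsto c_1^2,\quad c_1^2\mapsto0,\quad c_2\mapsto c_1c_2+c_3,\quad c_1^3\mapsto c_1^4,\quad c_1c_2\mapsto c_1c_3,\quad c_3\mapsto c_1c_3 .
\]
This complex is exact through degree 6, and so is the tensor product, by the K\"unneth formula. Row 1 is the only odd row below 9, so $A_q=0$ for odd $q\le7$. The entry $(2,2)$ is killed because $Sq^2$ is injective in degree 2, so $A_4$ embeds in integral homology. This proves \eqref{Aq}.

The integral homology of $\cB=K(\Z,3)$ in degrees $1,\dots,8$ is
\[
0,\quad0,\quad\Z,\quad0,\quad\Z/2,\quad0,\quad\Z/3,\quad\Z/2 .
\]
The last group is detected by $h\,Sq^2h$, which spans $H^8(\cB;\Z/2)$. By \eqref{Aq} and the universal coefficient theorem, the only nonzero term $E^2_{p,10-p}$ with $p>0$ is $E^2_{8,2}=\Z/2$.

This term lies in the lowest row, so $E^\infty_{8,2}$ is the image of the edge homomorphism. The map $(h,c_1(x))$ to $\cB\times\mathbb{CP}^\infty$ induces an isomorphism on that row. By naturality the edge homomorphism is
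\[
(X,h,c,x)\longmapsto\int_Xc_1(x)\,h\,Sq^2h\pmod2 .
\]
The k-invariant $k_5$ lies in $H^5(\cB\times\mathbb{CP}^\infty;\Z)=\Z$ and has real image $HF_2$, so $k_5=h\,c_1$. Thus $h\,c_1(x)=0$ integrally for every twisted class of rank zero, and the edge homomorphism vanishes.
\end{proof}

A bordism class with $h=0$ has a representative with $B=0$. So section \ref{untw} and Lemma \ref{gen} show that $\Delta$ is trivial, and we have proved the following.

\begin{theorem}\label{A}
Equation \eqref{main} holds for every $B$, every $c\in\cC$ and every $x\in\check K(X,B)$ of rank zero.
\end{theorem}

Taking $c=0$ evaluates the adiabatic limit of $\bar\eta(D_{V(a)})$ modulo 2 for the configuration $c_x$, relative to its value for the configuration $c=0$ on $X\times S^1$. When $h\ne0$ these $E_8$ bundles are not pulled back from $X$.

\subsection{The lifting problem}

We now show that the phase also detects which $c$ are of the form $c_x$. Let $\cF\subset\cC$ be the group of flat configurations, and define the symmetric function
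\[
b(c',c)=\frac{\Phi(c+c')\,\Phi(0)}{\Phi(c)\,\Phi(c')}.
\]
Write $F$ and $F'$ for the curvatures of $c$ and $c'$. By \eqref{bdry}, $b=\exp2\pi i\int_WHF_4F_4'$ on a boundary. By Theorem \ref{A},
\begin{equation}\label{blift}
b(c',c_x)=\exp2\pi i\int_X(F_4'R_6-F_2'R_8).
\end{equation}
The next lemma extends identities from $c_x$ to arbitrary $c$.

\begin{lemma}\label{conn}
Let $\mathcal A\to\cB$ be a bundle of pointed spaces with $(r-1)$-connected fibre, and let $n+r\ge8$. A character of $\Osp_{10}(\mathcal A\times_\cB\cE_n)$ is trivial if it is trivial on the zero section of $\mathcal A$ and on $\mathcal A\times_\cB\cM$.
\end{lemma}

\begin{proof}
Bordism relative to the zero section is a direct summand. It is a twisted homology theory of $\cE_n$ whose coefficients vanish below degree $r$. Up to homotopy, $\cE_n$ is obtained from $\cM$ by attaching cells of dimension at least $n+3$. The homology of the pair $(\cE_n,\cM)$ in this theory therefore vanishes below degree $n+r+3\ge11$. So the map from $\cM$ is onto in degree 10.
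\end{proof}

We apply the lemma to three identities:
\begin{align}
b(c'+c'',c)&=b(c',c)\,b(c'',c),\label{b1}\\
b(\check a,c)&=\exp2\pi i\int_X\check a\cdot\check k_7(c),\label{b2}\\
b(c',c)&=\exp2\pi i\Big(\int_XF_4'F_6(z)-\int_X\check e'\cdot\check k_9(z)\Big).\label{b3}
\end{align}
In \eqref{b2}, $\check a\in\check H^4(X)$ is regarded as a configuration with trivial circle bundle. In \eqref{b3}, $z\in\check K_{[2,6]}(X,B)$ is a lift of $c$, and $\check e'\in\check H^2(X)$ is the circle bundle of $c'$.

In each identity the two sides agree on boundaries. For \eqref{b3} this is the equation $d(F_4'F_6)-F_2'HF_6=HF_4F_4'$. So their ratio is a character of a bordism group. The ratio is trivial when $c'$, $c''$ or $\check a$ is zero. By \eqref{blift} and (P2), it is also trivial when $c$, respectively $z$, lifts to K-theory.

For \eqref{b2}, apply Lemma \ref{conn} with fibre $K(\Z,4)$ and $(n,r)=(4,4)$. For \eqref{b3}, take $\mathcal A=\cE$ and $(n,r)=(6,2)$. For \eqref{b1}, the space $\cE\times_\cB\cE$ splits stably and fibrewise into its two factors and their smash product. The ratio is trivial on the two factors, and we apply the lemma to the smash product with $(n,r)=(4,4)$. All three identities follow.

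Now suppose that $b(s,c)=1$ for all $s\in\cF$. By \eqref{b2}, $k_7(c)$ pairs trivially with $H^3(X;\R/\Z)$. Poincar\'e duality gives $k_7(c)=0$, so $c$ has a lift $z$.

Consider a flat circle bundle $\ell\in H^1(X;\R/\Z)$. The obstruction to extending it to an element of $\cF$ is $d_3\ell\in H^4(X;\R/\Z)$. The untwisted part of $d_3\ell$ vanishes, because a flat line bundle $L$ defines the flat K-class $L-1$. So $\ell$ extends whenever $h\cup\ell=0$. By \eqref{b3}, $k_9(z)$ pairs trivially with all such $\ell$, and Poincar\'e duality gives $k_9(z)\in h\cup H^6(X;\Z)$.

Changing $z$ by $u\in H^6(X;\Z)$ changes $k_9(z)$ by $Sq^3u\pm hu$. Here $Sq^3u=0$. Indeed, $X$ is spin, so the pairing of $Sq^3u$ with any flat $\ell$ is $\frac12\int c_1(\ell)Sq^2u=\frac12\int c_1(\ell)^2u$, and this vanishes because $c_1(\ell)$ is torsion. We can therefore choose $z$ with $k_9(z)=0$. The higher obstructions vanish for dimensional reasons, so $c$ lifts topologically, and by (P1) it lifts differentially. The converse is immediate from \eqref{blift}. In summary:

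\begin{theorem}\label{B}
The function $b$ is a symmetric bicharacter of $\cC$. A configuration $c$ equals $c_x$ for some $x\in\check K(X,B)$ of rank zero if and only if $b(s,c)=1$ for all flat $s$.
\end{theorem}

\subsection{An example beyond $Sq^3+H$}\label{ex}

Let $N$ be the Heisenberg nilmanifold, with invariant 1-forms satisfying $d\nu_1=d\nu_2=0$, $d\nu_3=\nu_2\nu_1$ and $\int_N\nu_1\nu_2\nu_3=1$. Let $X=N\times T^4\times S^3$. It has torsion-free cohomology and $\lambda=0$. Let $\sigma$ be the standard integral symplectic form on $T^4$ and $\mu$ the unit volume form on $S^3$. Take
\[
H=\nu_2\sigma,\qquad G_2=0,\qquad G_4=\nu_1\mu .
\]
Since $HG_4=d(\nu_3\sigma\mu)$, the class of $G_4$ is annihilated by $Sq^3\pm h$.

For $t\in\R$, let $y_t$ be the topologically trivial K-class with potential $t(\nu_1+\nu_3\sigma)$. Its curvature is the 6-form $-t\nu_2\nu_3\sigma^2$, so $c_{y_t}$ is flat. By \eqref{main}, $\Phi(c+c_{y_t})=e^{\pm4\pi it}\Phi(c)$. This sector therefore cancels in the integral over flat fields, although it satisfies the primary condition. The obstruction is the Massey product $\langle H,H,G_4\rangle=[HF_6]$. It is a higher differential of \cite{AS}, and is interpreted as a D0-brane tadpole in \cite{GSS1,GSS2}.

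\section{Type IIA theory}\label{sIIA}

\subsection{The twisted K-theory torus and its theta function}

We recall the construction of \cite{DMW1,MaS,BeM} in the polarization suited to large volume. Split an even form as $v=v_++v_-$, with $v_+$ in degrees $0,2,4$ and $v_-$ in degrees $6,8,10$. Both summands are isotropic for $\omega$. Define $J$ by $\omega(v,Jw)=\int_Xv\wedge*w$. Then $J^2=-1$, and $J$ exchanges the two summands. A $d_H$-closed form $v$ is harmonic exactly when $Jv$ is also $d_H$-closed. By the Hodge theorem $J$ acts on $U$, and makes the torus $U/\Gamma$ K\"ahler.

The natural maps $\iota:U_-\to U$ and $p:U\to U_+$ are adjoint under the perfect pairings of (P3), and $\ker p=\operatorname{im}\iota$. It follows that
\begin{equation}\label{lag}
\Lambda:=\operatorname{im}\iota\ \text{ is Lagrangian},\qquad\operatorname{im}p=(\ker\iota)^\perp .
\end{equation}
The space $\Lambda$ is spanned by the image of $K^0_{\ge6}(X,h)$. So $\Gamma_2=\Gamma\cap\Lambda$ is a primitive Lagrangian sublattice, and we choose a Lagrangian complement $\Gamma_1$.

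The $+i$ eigenspace of $J$ meets $\Lambda\otimes\mathbb C$ trivially, since $\omega(\bar\xi,J\xi)>0$ for $\xi\ne0$. Each $\xi\in U$ therefore splits uniquely, and the splitting defines the period matrix $\tau$:
\begin{equation}\label{tau}
\xi=\xi'+\xi'',\qquad J\xi'=i\xi',\quad\xi''\in\Lambda\otimes\mathbb C,\qquad\tau(\xi)=\omega(\xi,\xi'').
\end{equation}
If $\Omega$ is trivial on the torsion of $K^0(X,h)$, it descends to $\Gamma$. We then choose $\theta\in\Gamma_1$ with $\Omega(y)=(-1)^{\omega(\theta,y)}$ for all $y\in\Gamma_2$, and set
\begin{equation}\label{theta}
\Theta_{IIA}=\sideset{}{'}\sum_{x\in\Gamma_1}\Omega(x)\,e^{i\pi\tau(x+\theta/2)} .
\end{equation}
We omit the overall phase $e^{-i\pi\operatorname{Re}\tau(\theta/2)}$ used in \cite{DMW1,MaS}. The prime restricts the sum to classes $x+\theta/2$ whose degree zero part, the Romans mass $G_0$, vanishes. If $h$ is not torsion, this is automatic, because $dG_2=HG_0$.

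\subsection{Averaging over flat fields}

The M-theory configurations with a given field strength $G$ form a coset of $\cF$, and they have the same kinetic energy. Their total weight is governed by the average
\[
\av(G)=\int_\cF\Phi(c+s)\,ds ,
\]
where $ds$ is the Haar probability measure. This includes the sum over torsion fluxes.

Let $\cF_K\subset\cF$ be the subgroup of flat configurations that lift to K-theory. It consists of the $c_y$ for which the curvature $R$ of $y$ has $R_+=0$. It contains the identity component of $\cF$, so the index
\[
m=[\cF:\cF_K]
\]
is finite. Equivalently, $m$ is the index of the liftable classes in the torsion subgroup of $K^0_{[2,4]}(X,h)$.

Put $\chi(s)=\Phi(c+s)/\Phi(c)$. By Theorem \ref{B}, $\Phi(c+s'+s)/\Phi(c+s')=\chi(s)\,b(s,s')$, and the character $b(s,\cdot)$ of $\cF$ is trivial exactly when $s\in\cF_K$. Therefore
\[
|\av(G)|^2=\int_\cF\chi(s)\int_\cF b(s,s')\,ds'\,ds=\int_{\cF_K}\chi(s)\,ds .
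\]
On $\cF_K$ the function $\chi$ is a character, and Theorem \ref{A} gives $\chi(c_y)=\Omega(y)e^{2\pi i\omega(G,R)}$.

Call a form $G=G_2+G_4$ with $dG_2=0$ and $dG_4=HG_2$ \emph{admissible} if
\begin{equation}\label{adm}
\Omega(y)\,e^{2\pi i\omega(G,R)}=1\quad\text{for all }y\in\check K(X,B)\text{ whose curvature has }R_+=0 .
\end{equation}
We have shown that, for an M-theory field strength $G$,
\begin{equation}\label{modulus}
|\av(G)|=m^{-1/2}\ \text{ if $G$ is admissible},\qquad\av(G)=0\ \text{ otherwise}.
\end{equation}

Every admissible $G$ does occur in M-theory. To see this, let $y$ come from $\check K_{\ge6}(X,B)$, so that $c_y=0$. Theorem \ref{A} with $c=0$ gives $\Omega(y)e^{2\pi i\omega(-\lambda/2,R)}=1$. Dividing \eqref{adm} by this equation gives $\omega(G+\lambda/2,R)\in\Z$. By (P3), $G+\lambda/2$ represents a class of $K^0_{\le4}(X,h)$. That class has rank zero, so by (P1) $G+\lambda/2$ is the curvature of some $c\in\cC$.

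\subsection{The quantization law}

\begin{lemma}\label{quant}
The form $G$ is admissible if and only if $\Omega$ is trivial on torsion and $G=\tilde G_+$ for some $d_H$-closed form $\tilde G$ whose class is $x+\theta/2$ with $x\in\Gamma_1$. In that case $x$ is unique, and $\tilde G$ is unique up to a $d_H$-exact form in degrees $\ge6$.
\end{lemma}

\begin{proof}
Let $G$ be admissible. Every torsion class has a flat refinement, so \eqref{adm} forces $\Omega=1$ on torsion. Next take $y$ topologically trivial. Then $R$ can be any $d_H$-exact form with $R_+=0$, and rescaling $R$ in \eqref{adm} gives $\omega(G,R)=0$. So $[G]\in(\ker\iota)^\perp$. By \eqref{lag}, $G=\tilde G_+$ for a $d_H$-closed form $\tilde G$, of class $\xi$ say.

Once $\Omega$ is trivial on torsion and $G=\tilde G_+$, condition \eqref{adm} is equivalent to $\omega(\xi-\theta/2,\Gamma_2)\subset\Z$. By unimodularity this means $\xi\in\theta/2+\Gamma_1+\Lambda$. The component in $\Lambda$ can be removed without changing $\tilde G_+$. This proves both implications. Uniqueness holds because $\ker p=\Lambda$ is complementary to $\Gamma_1\otimes\R$.
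\end{proof}

\subsection{Comparison of the partition functions}

\emph{The phases.} For admissible $G$, define the Type IIA phase
\begin{equation}\label{w}
w(G)=\Omega(x)\,e^{i\pi\omega(\tilde G_+,\tilde G_-)}=\Omega(x)\exp i\pi\int_X(G_4\tilde G_6-G_2\tilde G_8).
\end{equation}
It is well defined by Lemma \ref{quant}, since closed forms pair to zero with exact ones.

Let $G'$ be another admissible form. Then $R=\tilde G'-\tilde G$ is the curvature of a class $y$ of rank zero lying over $\Gamma_1$. Since $\Gamma_1$ is isotropic, $\Omega$ is multiplicative on it and $\omega(\tilde G,R)=0$. The latter equation says $\omega(R_+,\tilde G_-)=\omega(G,R_-)$. Hence
\[
\frac{w(G')}{w(G)}=\Omega(y)\exp2\pi i\,\omega\big(G+\tfrac12R_+,\,R_-\big).
\]
This is the right side of \eqref{main}. It depends on $c$ only through $G$, so it also equals $\av(G')/\av(G)$. Together with \eqref{modulus}, this gives
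\begin{equation}\label{offshell}
\av(G)=\cN\,w(G),\qquad|\cN|=m^{-1/2},
\end{equation}
with a single constant $\cN$ for all admissible $G$. No equation of motion has been used.

\emph{Dependence on $B$.} Replace $B$ by $B+\beta$ for a 2-form $\beta$, and transport all fields, $\Gamma_1$ and $\theta$ by $e^\beta$. Interpolate on $W=X\times[0,1]$ using $B+t\beta$, with curvature $H_W=H+d(t\beta)$. Flat configurations remain flat. By \eqref{bdry}, $\av$ is multiplied by $\exp2\pi i\int_WH_W(\frac12G_4^2-I_8)$. Since $d(G_4\tilde G_6-G_2\tilde G_8)=H_WG_4^2$, the first term is the change of $w$. Therefore
\begin{equation}\label{oneloop}
\cN(B+\beta)=\cN(B)\,\exp\Big(-2\pi i\int_X\beta\,I_8\Big).
\end{equation}
So $\cN$ is the one-loop coupling of \cite{VW}. This agrees with the observation of \cite{BeM} that the coupling must be defined together with the RR partition function.

\emph{The sums.} Reduction of the Einstein and $C$-field kinetic terms gives the NS action, which is held fixed, and the factor $e^{-\pi\|G\|^2}$ with $\|G\|^2=\int_X(G_2*G_2+G_4*G_4)$ in string units \cite{DMW1}. A flux sector is a class $[G]\in U_+$, that is, an affine space of forms. On each sector the weight $\av(G)e^{-\pi\|G\|^2}$ is either zero or the exponential of a quadratic polynomial, by Theorem \ref{A}. The quadratic part is the same in all sectors, so the fluctuations contribute a common determinant. The flux sum $\Theta_M$ is the sum over sectors of the weight at a stationary point of this polynomial. When $H\ne0$ the stationary point is in general complex.

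By \eqref{offshell}, the weight in the sector $\xi=x+\theta/2$ is $\cN\,\Omega(x)e^{S}$, where
\[
S=i\pi\,\omega(\tilde G_+,\rho),\qquad\rho=\tilde G_-+iJ\tilde G_+ ,
\]
and $\tilde G$ runs over the forms in the class $\xi$. This is an action of the type studied in \cite{BeM}. For a $d_H$-exact variation $\delta$ we have $\omega(\tilde G_+,\delta_-)=\omega(\delta_+,\tilde G_-)$, so the variation of $S$ is $2\pi i\,\omega(\delta,\rho)$. It vanishes when $\rho$ is $d_H$-closed.

In \eqref{tau}, represent $\xi'$ by a harmonic form $v$ and $\xi''$ by a $d_H$-closed form $v''$ in degrees $\ge6$, and take $\tilde G=v+v''$. From $Jv=iv$ we get $v_-=-iJv_+$, so $\rho=v''$. This point is therefore stationary, and
\[
S=i\pi\,\omega(\tilde G,v'')=i\pi\tau(\xi).
\]
Summing over sectors reproduces \eqref{theta}. The results of this section can be summarized as follows.

\begin{theorem}\label{C}
Let $X$ be a closed connected spin ten-manifold with any $B$-field.
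\begin{enumerate}
\item If $\Omega$ is nontrivial on the torsion of $K^0(X,h)$, then $\av$ vanishes identically.
\item Otherwise, the field strengths with $\av\ne0$ are exactly the forms $\tilde G_+$, where $\tilde G$ is $d_H$-closed, has class in $\Gamma_1+\theta/2$, and has $\tilde G_0=0$. On them \eqref{offshell} holds, and
\[
\Theta_M=\cN\,\Theta_{IIA},\qquad|\cN|=m^{-1/2}.
\]
The factor $\cN$ varies with $B$ according to \eqref{oneloop}.
\end{enumerate}
\end{theorem}

If $h$ is torsion and no sector has $\tilde G_0=0$, both sums are zero and $\cN$ plays no role. If $h$ is not torsion, every $x\in\Gamma_1$ contributes. In that case $\av$ vanishes identically if and only if $\Omega$ is nontrivial on torsion.

\section{Discussion}\label{sD}

We have matched the flux sums of M-theory and Type IIA for arbitrary NS flux, as asked in \cite[\S11]{DMW1}. The argument also bears on three questions of \cite{MaS}.

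First, an M-theory configuration need not lift to twisted K-theory, and Theorem \ref{B} says exactly when it does. The configurations that survive the average over flat fields have fluxes in the shifted lattice $\Gamma_1+\theta/2$. Second, the assumption that $\Omega$ is trivial on torsion is forced by M-theory, whose flux sum vanishes when it fails. Third, $Sq^3+H$ does appear in the phase, through \eqref{b2}, but it is only the first of two conditions. The second comes from the flat Kaluza--Klein gauge field, through \eqref{b3}, and section \ref{ex} shows that it cannot be dropped.

Several problems remain. We have evaluated the eta invariant that enters the phase, but not the eta form of \cite{MaS} as a differential form. We have found the modulus of $\cN$ and its variation with $B$, but we have no formula for its phase in terms of Type IIA data alone. We have not compared the one-loop determinants, and it would be interesting to see how the factor $m^{-1/2}$ combines with their normalization. Finally, for torsion $h$ the full theta function has sectors with nonzero Romans mass, which have no counterpart among circle bundles, just as for $h=0$.

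\end{document}
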